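\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\adj}{\mathop{\rm adj}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Determination of the angle $\gamma$ from angular distributions
alone in $B_c\to D_s^*D^*$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the weak phase $\gamma$ is fixed by the normalized angular
distributions of $B_c^\pm\to D_s^{*\pm}D^*$, with $D^*\to D\pi^0,D\gamma$
and a single decay mode of the $D$, such as $K^+K^-$. We give a closed
formula for $\cos2\gamma$ which holds for arbitrary strong phases and
contains no decay rate and no charm parameter. It is exact in
$D^0$--$\bar D^0$ mixing and extends exactly to CP violating rate
asymmetries in $D$ decay. With $D^*\to D\pi^0$ alone, three $D$ modes
suffice. The method requires the two interfering amplitudes to be
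differently polarized, and it needs large event samples.
\end{abstract}

\section{Introduction}

In the standard model the CP violation seen in meson decays comes from one
phase of the Cabibbo--Kobayashi--Maskawa (CKM) matrix \cite{ckm}. This
description is tested by measuring the angles of the unitarity triangle in
independent ways. The angle $\gamma$ can be reached through the
interference of the tree transitions $b\to c\bar us$ and $b\to u\bar cs$,
with negligible theoretical error \cite{bz}. The latest LHCb combination
gives $\gamma=(63.2^{+2.3}_{-2.2})^\circ$ \cite{comb}. The available
methods differ in the additional information which they use to eliminate
the hadronic parameters.

In Ref.~\cite{glw} this information consists of the $B\to DK$ rates into
CP eigenstates and flavor states of the $D$. In Ref.~\cite{ads} doubly
Cabibbo suppressed modes are used. Atwood and Soni \cite{as} included
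inclusive $D$ modes by means of a coherence factor. The two rates of such a
mode bring two new unknowns, which they proposed to take from a charm
factory. The Dalitz plot method \cite{ggsz} can do without the total $B^+$
and $B^-$ rates, but it uses the strong phases of the $D$ decay. Its most
recent version takes them from quantum correlated charm data \cite{bes}.
They can also be fitted, if the yields in sufficiently many bins of a
multibody $D$ decay are measured \cite{ggsz,gp}. In Ref.~\cite{dkpi}
$\gamma$ is obtained from interference across the phase space of
$B\to DK\pi$, with the help of a resonance model. Bondar and Gershon
\cite{bg} observed that the interference term has opposite signs for
$D^*\to D\pi^0$ and $D^*\to D\gamma$, and applied this to the rates of
$B\to D^*K$. The work closest to ours is that of Sinha and Sinha \cite{ss}.
By counting observables they argued that the angular distributions and
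rates of $B\to D^*V$, with a $D$ mode and its conjugate, determine $\gamma$
together with the hadronic parameters. The corrections caused by CP
violation in charm are studied in Refs.~\cite{mz,cpv}.

The $B_c$ meson is attractive for this purpose because the two amplitudes
in $B_c\to D_sD$ are of similar size \cite{fw}. Giri, Mohanta and Khanna
\cite{gmk} expressed $\gamma$ through $B_c\to D_sD$ rates and adapted the
method of Ref.~\cite{ss} to $B_c\to D_s^*D^*$. They set the relative strong
phase to zero because both final states have isospin $1/2$. Isospin does
not imply this, since $D_s^-D^0$ and $D_s^-\bar D^0$ have charm $0$ and
$-2$ and belong to different multiplets. In Ref.~\cite{gmm} the phase is
left free, and the magnitudes of the amplitudes are taken as input.

In this paper we show that for $B_c\to D_s^*D^*$ none of this additional
information is needed. One $D$ mode, exclusive or inclusive and integrated
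over its phase space, gives four samples: two charges times two $D^*$
decays. Their angular shapes determine $\cos2\gamma$ through
Eq.~(\ref{main}), under conditions which can be checked on the same data.
Branching ratios, production and detection asymmetries, strong phases, the
coherence factor and $D$ mixing all drop out. We take the sign change from
Ref.~\cite{bg} and the use of interference between helicities from
Ref.~\cite{ss}. The new step is the identity (\ref{det}), which recovers
the determinant of the $D$ flavor density matrix from the measurable
angular moments. To our knowledge no earlier method gives $\gamma$ from a
single integrated $D$ mode without rates or charm input. The gain is in the
assumptions and inputs required. We do not claim a gain in statistical
precision.

Section 2 derives the formula and estimates the number of events needed.
Section 3 includes CP violation in $D$ decays, and Section 4 treats the
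case in which only $D^*\to D\pi^0$ is reconstructed. We conclude in
Section 5.

\section{$\gamma$ from $B_c^\pm\to D_s^{*\pm}[D\pi^0,D\gamma]_{D^*}$}

We collect the linear polarization amplitudes in the vector
$u=(A_0,A_\parallel,iA_\perp)$ and write
\begin{equation}
u(B_c^-\to D_s^{*-}D^{*0})=a,\qquad
u(B_c^-\to D_s^{*-}\bar D^{*0})=e^{-i\gamma}\,b .
\end{equation}
At first order in the weak interaction each decay has a single CKM factor,
and as usual we identify their relative phase with $\gamma$. The complex
three-vectors $a$ and $b$ contain all magnitudes and strong phases and are
arbitrary. For $B_c^+$ one exchanges $D^{*0}$ and $\bar D^{*0}$, reverses
$\gamma$ and changes the sign of $A_\perp$. We absorb the last sign by
reversing the azimuthal angle $\phi$, defined below, in $B_c^+$ events.

Let ${\cal F}$ be any set of $D$ decays: a two-body mode, a region of a
Dalitz plot or a sum of modes. We select ${\cal F}$ in $B_c^-$ decays and
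its CP conjugate in $B_c^+$ decays. Let $g_1(x)$ and $g_2(x)$ be the
amplitudes for a meson produced as $D^0$ and $\bar D^0$ to decay at $x$,
which labels the final state and the proper time. With the efficiency
$\epsilon(x)$ we define
\begin{equation}
G_{rs}=\int_{\cal F}dx\,\epsilon\,g_rg_s^*,\qquad
\rho=\sqrt{\frac{G_{22}}{G_{11}}},\qquad
\kappa e^{i\psi}=\frac{G_{12}}{\sqrt{G_{11}G_{22}}} .
\label{G}
\end{equation}
Here $0\le\kappa\le1$ is the coherence factor \cite{as}. Mixing only
changes the values of $\rho$, $\kappa$ and $\psi$ \cite{gsz}, which we
treat as unknown, so it is included to all orders. In this section CP is
conserved in the $D$ decay and in $\epsilon$, so that the same $G$ applies
to both charges.

We assume that backgrounds have been subtracted and that the total
efficiency is a product of three factors. These are a known function of the
decay angles, which is corrected for, the unknown function $\epsilon(x)$,
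and an unknown constant for each sample.

We number the samples as
\[
1:(B_c^-,D\pi^0),\quad 2:(B_c^-,D\gamma),\quad
3:(B_c^+,D\pi^0),\quad 4:(B_c^+,D\gamma).
\]
The $D^*$ decays conserve charge conjugation, under which the $\pi^0$ is
even and the photon is odd. Hence \cite{bg}
\begin{equation}
u_{1,2}=g_1a\pm g_2e^{-i\gamma}b,\qquad
u_{3,4}=g_1a\pm g_2e^{i\gamma}b .
\label{u}
\end{equation}
With the $3\times2$ matrix $U=(a,b)$, integration over ${\cal F}$ gives
$\int dx\,\epsilon\,u_ju_j^\dagger\propto UH_jU^\dagger$, where
\begin{equation}
H_{1,2}=P\pm\kappa R_{\psi+\gamma},\qquad
H_{3,4}=P\pm\kappa R_{\psi-\gamma},
\label{H}
\end{equation}
\begin{equation}
P=\begin{pmatrix}1/\rho&0\\0&\rho\end{pmatrix},\qquad
R_\alpha=\begin{pmatrix}0&e^{i\alpha}\\e^{-i\alpha}&0\end{pmatrix}.
\end{equation}

Next we find what the angular distribution measures; see also
Ref.~\cite{ddf}. Take the $z$ axis along the line of flight of the vector
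mesons in the $B_c$ rest frame. Let $n_1$ and $n_2$ be the directions of
the $D_s$ and the $D$ in their parents' rest frames, with polar angles
$\theta_i$ and azimuthal difference $\phi=\phi_2-\phi_1$. In Cartesian
polarization states the $B_c$ amplitude is the tensor
\begin{equation}
T=A_0\,\hat z\hat z^T
+\frac{A_\parallel}{\sqrt2}(\hat x\hat x^T+\hat y\hat y^T)
+\frac{iA_\perp}{\sqrt2}(\hat x\hat y^T-\hat y\hat x^T).
\end{equation}
A vector meson decay is described by the matrix $3nn^T$ for a pion, and by
$\frac32(1-nn^T)$ for a photon whose polarization is not observed. Both
have the form $K=1+k(3nn^T-1)$, with $k=1$ and $k=-\frac12$ respectively.
Thus $k_1=-\frac12$ for $D_s^*\to D_s\gamma$, while $k_2=1$ or $-\frac12$
according to the sample. The angular distribution is proportional to
$\tr(T^\dagger K_1TK_2)$. Normalized to unit average, it is
\begin{align}
W={}&M_{00}(1+2k_1p_1)(1+2k_2p_2)+(1-M_{00})(1-k_1p_1)(1-k_2p_2)
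\nonumber\\
&+\tfrac94k_1k_2\sin^2\theta_1\sin^2\theta_2
\left[(M_{\parallel\parallel}-M_{\perp\perp})\cos2\phi
+2M_{\parallel\perp}\sin2\phi\right]\nonumber\\
&+\tfrac{9\sqrt2}{4}k_1k_2\sin2\theta_1\sin2\theta_2
\left[M_{0\parallel}\cos\phi+M_{0\perp}\sin\phi\right].
\label{W}
\end{align}
Here $p_i=(3\cos^2\theta_i-1)/2$, and $M$ is the real symmetric matrix
$\int dx\,\epsilon\re(uu^\dagger)$ normalized to unit trace. Every element
of $M$ follows from the event averages of the weight factors in
Table~\ref{tab}. The data therefore consist of the four matrices
\begin{equation}
M_j=\frac{\Phi(H_j)}{t_j},\qquad
\Phi(H)\equiv\re(UHU^\dagger),\qquad t_j=\tr\Phi(H_j)>0 .
\label{M}
\end{equation}

Now we eliminate the unknown $U$ and $t_j$. Let $H$ be any Hermitian
$2\times2$ matrix, and put $N=UHU^\dagger$ and $c=a\times b$. Then
$\Phi(H)=(N+N^T)/2$ and $\det N=0$. Since
$\varepsilon_{ikl}U_{kr}U_{ls}=c_i\varepsilon_{rs}$, the cofactors of $N$
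are
\[
\tfrac12\varepsilon_{ikl}\varepsilon_{jmn}N_{km}N_{ln}=c_ic_j^*\det H ,
\]
so that $\adj N=c^*c^T\det H$. For $3\times3$ matrices,
\[
\det(A+B)=\det A+\tr(B\adj A)+\tr(A\adj B)+\det B .
\]
With $A=N$ and $B=N^T$ each of the two traces equals
$(c^\dagger Nc)\det H$. We obtain
\begin{equation}
\det\Phi(H)=\tfrac14\,(v^\dagger Hv)\det H,\qquad
v\equiv U^\dagger(a\times b).
\label{det}
\end{equation}

Suppose that $v\ne0$. Let $H_0$ be positive definite and put
$S=\Phi(H_0)$. This matrix is positive semidefinite, and its determinant is
nonzero by Eq.~(\ref{det}), so it is positive definite. Applying
Eq.~(\ref{det}) to $H-\lambda H_0$ gives
\begin{equation}
\det\left[\Phi(H)-\lambda S\right]
=\tfrac14\,(v^\dagger Hv-\lambda\,v^\dagger H_0v)\det(H-\lambda H_0).
\label{pencil}
\end{equation}
The two roots of the last factor are the minimum and the maximum of
$w^\dagger Hw/w^\dagger H_0w$ over $w\ne0$. The remaining root is the value
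of this quotient at $w=v$, and so it lies between them. Hence {\it the
largest and smallest eigenvalues of $S^{-1}\Phi(H)$ are the two eigenvalues
of $H_0^{-1}H$}, whatever $a$ and $b$ may be. If we define
\begin{equation}
Q(X)=\lambda_{\max}(S^{-1}X)\,\lambda_{\min}(S^{-1}X),
\label{Q}
\end{equation}
it follows that $Q(\Phi(H))=\det H/\det H_0$.

We choose $S=M_1+M_2$. Then $H_0=H_1/t_1+H_2/t_2$ has the form
$sP+s'\kappa R_{\psi+\gamma}$ with $|s'|<s$, and is positive definite. As
is well known, the determinant of a Hermitian $2\times2$ matrix is a
Minkowski square, with the scalar product
\begin{equation}
\langle H,H'\rangle=\tfrac12(H_{11}H'_{22}+H_{22}H'_{11})
-\re(H_{12}H'^{\,*}_{12}).
\end{equation}
The measurable numbers
\begin{equation}
q_{jk}\equiv\tfrac12\left[Q(M_j+M_k)-Q(M_j)-Q(M_k)\right]
\label{q}
\end{equation}
are therefore given by
\begin{equation}
q_{jk}=\frac{\langle H_j,H_k\rangle}{t_jt_k\det H_0}.
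\label{gram}
\end{equation}
We have $\langle P,P\rangle=1$, $\langle P,R_\alpha\rangle=0$ and
$\langle R_\alpha,R_\beta\rangle=-\cos(\alpha-\beta)$. Eq.~(\ref{H}) then
gives
\begin{align}
&\langle H_j,H_j\rangle=1-\kappa^2,\qquad
\langle H_1,H_2\rangle=\langle H_3,H_4\rangle=1+\kappa^2,\nonumber\\
&\langle H_1,H_3\rangle=\langle H_2,H_4\rangle=1-\kappa^2\cos2\gamma,
\nonumber\\
&\langle H_1,H_4\rangle=\langle H_2,H_3\rangle=1+\kappa^2\cos2\gamma .
\label{prod}
\end{align}
Consider the ratio
\begin{equation}
C\equiv\frac{q_{14}q_{23}-q_{13}q_{24}}
{\sqrt{(q_{12}^2-q_{11}q_{22})(q_{34}^2-q_{33}q_{44})}} .
\label{C}
\end{equation}
The factors $t_j$ and $\det H_0$ cancel in it. After their removal the
numerator is $4\kappa^2\cos2\gamma$ and the denominator is $4\kappa^2$.
This proves our main result: {\it if $M_1\ne M_2$ and
$\det(M_1+M_2)\ne0$, then}
\begin{equation}
\boxed{\cos2\gamma=C}
\label{main}
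\end{equation}
Indeed, the first condition implies $G_{12}\ne0$, that is $\kappa>0$, and
the second implies $v\ne0$ by Eq.~(\ref{det}). Conversely, $v\ne0$ gives
$\det S>0$, and $\kappa>0$ then gives $q_{12}^2>q_{11}q_{22}$ and so
$M_1\ne M_2$.

The condition $v\ne0$ has a simple meaning. If $c\ne0$, then $v=0$ says
that $a^*\cdot c=b^*\cdot c=0$, which holds exactly when $c$ is
proportional to $a^*\times b^*=c^*$. Thus
\begin{equation}
v\ne0\quad\Longleftrightarrow\quad
\re(a\times b)\times\im(a\times b)\ne0 .
\label{cond}
\end{equation}
No strong phase is required. If all linear polarization amplitudes are
real, Eq.~(\ref{cond}) holds as soon as
$a_0b_\parallel\ne a_\parallel b_0$ and $a_\perp$, $b_\perp$ are not both
zero. If $a\times b=0$, the four $M_j$ coincide and no method based on
their shapes can give $\gamma$. We do not treat the remaining exceptional
case, in which $a\times b$ is a nonzero complex multiple of a real vector.

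In naive factorization with exact $SU(3)$ and no annihilation, $a$ and $b$
are parallel, so the method relies on departures from that limit. These may
be large. The perturbative QCD calculation of Ref.~\cite{pqcd} gives
transverse fractions of about $68\%$ for $a$ and $6\%$ for $b$, with
branching ratios $2.8\times10^{-6}$ and $2.4\times10^{-6}$.

Eq.~(\ref{main}) leaves the solutions $\pm\gamma$ and $\pi\pm\gamma$. This
ambiguity cannot be reduced with the same data. The replacement
$(b,\gamma)\to(-b,\gamma+\pi)$ leaves Eq.~(\ref{u}) unchanged. The
replacement $(a,b,\psi,\gamma)\to(a^*,b^*,-\psi,-\gamma)$ conjugates
$UH_jU^\dagger$ and so leaves $M_j$ unchanged.

For an exclusive mode, with mixing neglected, the result has a geometric
interpretation. Here $u_j\propto U\xi_j$, where
$\xi_j=(1,\pm\zeta e^{\mp i\gamma})^T$ with independent signs and
$\zeta=g_2/g_1$. Any nonconstant ratio $z_j$ of two helicity amplitudes is
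a M\"obius function of the second component of $\xi_j$. Such functions
preserve cross ratios, and so
\begin{equation}
\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}=-\tan^2\gamma .
\label{cross}
\end{equation}
All four samples are necessary in this case. Let $\xi_j'$ correspond to
another angle $\gamma'$, with $\sin2\gamma\sin2\gamma'\ne0$. For any three
values of $j$ there is an invertible matrix $L$ with
$L\xi_j'\propto\xi_j$, because any three distinct points can be sent to any
other three by a M\"obius map. The parameters $(UL,\gamma')$ then reproduce
those three distributions exactly.

Let us finally estimate the number of events needed. We take $D\to K^+K^-$,
uniform acceptance, no background and $\sin2\gamma\ne0$. We use a favorable
idealization of the pattern of Ref.~\cite{pqcd}, in which $b$ is
longitudinal, $a$ has helicity $+$ and $|a|=|b|$. Let
$A_\pm=(A_\parallel\pm A_\perp)/\sqrt2$ and $|u|=1$. Then
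\begin{align}
m_1&\equiv\sqrt2\,(M_{0\parallel}-iM_{0\perp})=A_0^*A_++A_0A_-^*,
\nonumber\\
m_2&\equiv\tfrac12(M_{\parallel\parallel}-M_{\perp\perp})
-iM_{\parallel\perp}=A_+A_-^* .
\end{align}
Near this configuration $z=A_+/A_0$ is the larger root of
$M_{00}z^2-m_1z+m_2=0$. We estimate $\gamma$ from the modulus of
Eq.~(\ref{cross}). The true values are $z_{1,2}=\pm e^{i\gamma}$,
$z_{3,4}=\pm e^{-i\gamma}$, $M_{00}=\frac12$, $m_1=z/2$ and $m_2=0$. To
first order in the fluctuations,
\begin{equation}
\delta\gamma=\frac14\,\delta\arg\frac{z_1z_2}{z_3z_4},\qquad
\delta\arg z=2\im\left(\frac{\delta m_1}{z}-\frac{\delta m_2}{z^2}\right).
\end{equation}
By Table~\ref{tab}, $\delta\arg z$ is the event average of
\[
\frac{25}{4k_1k_2}\left[\tfrac12\sin^2\theta_1\sin^2\theta_2\sin2\chi
-\sin2\theta_1\sin2\theta_2\sin\chi\right],\qquad \chi=\phi+\arg z .
\]
Its mean vanishes, and its variance $V$ follows from Eq.~(\ref{W}). The
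required averages over $\cos\theta$ are $8/15$ for both $\sin^22\theta$ and
$\sin^4\theta$, $8/105$ for $p\sin^22\theta$, $-16/105$ for
$p\sin^4\theta$, and $32/105$ for $\sin^22\theta\sin^2\theta$. They give
\begin{equation}
V=\frac{100}{9k_1^2k_2^2}
\left[\frac58+\frac{k_1+k_2}{56}-\frac{2k_1k_2}{49}\right],
\end{equation}
which is $29.1$ for the $D\pi^0$ samples and $106.1$ for the $D\gamma$
samples. With $N_j$ events in sample $j$ one has
$\sigma_\gamma^2=\frac1{16}\sum_jV_j/N_j$. For $N_{\rm tot}$ events shared
equally,
\begin{equation}
\sigma_\gamma\simeq 470^\circ/\sqrt{N_{\rm tot}} ,
\end{equation}
so an error of $10^\circ$ needs about 2200 events. With the branching
ratios above and the decays $D\to K^+K^-$ and $D_s\to K^+K^-\pi$, the full
chain has a branching ratio of about $10^{-9}$. More than $10^{12}$ $B_c$
mesons would thus be needed for this one mode, before efficiencies. For
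comparison, the LHCb search of Ref.~\cite{search} set limits of order
$10^{-3}$ on $B_c\to D_s^*D^*$. The derivation of Eq.~(\ref{main}) applies
unchanged, with $k_1=1$, to $B^\pm\to D^*K^{*\pm}$ and to self-tagged
$B^0\to D^*K^{*0}$, to the extent that the $K^*$ can be treated as narrow.

\section{$\gamma$ from the same modes with CP violation in $D$ decays}

We now allow the $B_c^+$ samples to have their own matrix $\bar G$, with
arbitrary parameters $\bar\rho$, $\bar\kappa$ and $\bar\psi$. This covers
CP violation in the $D$ decay, in $D$ mixing and in the decay of a neutral
kaon, as well as a charge dependent $\epsilon(x)$. The matrices $H_{1,2}$
are unchanged, while
\begin{equation}
H_{3,4}=\bar P\pm\bar\kappa R_{\bar\psi-\gamma},\qquad
\bar P={\rm diag}(1/\bar\rho,\bar\rho).
\end{equation}
Eq.~(\ref{gram}) still holds. We define
\begin{equation}
d=\ln(\rho/\bar\rho),\qquad
\gamma_{\rm eff}=\gamma+\tfrac12(\psi-\bar\psi),
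\end{equation}
so that $\langle P,\bar P\rangle=\cosh d$. The products between the two
charges become
\begin{align}
\langle H_1,H_3\rangle=\langle H_2,H_4\rangle
&=\cosh d-\kappa\bar\kappa\cos2\gamma_{\rm eff},\nonumber\\
\langle H_1,H_4\rangle=\langle H_2,H_3\rangle
&=\cosh d+\kappa\bar\kappa\cos2\gamma_{\rm eff}.
\end{align}
Apart from normalizations, the two factors under the square root in
Eq.~(\ref{C}) are $4\kappa^2$ and $4\bar\kappa^2$. Therefore
\begin{equation}
C=\cosh d\,\cos2\gamma_{\rm eff}.
\label{Cd}
\end{equation}

A second invariant is provided by the determinant of the $4\times4$ matrix
$q$. The Gram matrix of $P$, $\bar P$, $R_{\psi+\gamma}$ and
$R_{\bar\psi-\gamma}$ is block diagonal, with determinant
$-\sinh^2d\,\sin^22\gamma_{\rm eff}$. Passing from these four matrices to
the $H_j$ multiplies the determinant by $(4\kappa\bar\kappa)^2$. Hence
\begin{equation}
J\equiv\frac{-\det q}{(q_{12}^2-q_{11}q_{22})(q_{34}^2-q_{33}q_{44})}
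=\sinh^2d\,\sin^22\gamma_{\rm eff},
\end{equation}
where the normalizations cancel again. From the last two equations,
\[
(1\pm C)^2+J=(\cosh d\pm\cos2\gamma_{\rm eff})^2 ,
\]
and $\cosh d\pm\cos2\gamma_{\rm eff}\ge0$. We conclude that {\it if
$M_1\ne M_2$, $M_3\ne M_4$ and $\det(M_1+M_2)\ne0$, then}
\begin{equation}
\cos2\gamma_{\rm eff}
=\tfrac12\left[\sqrt{(1+C)^2+J}-\sqrt{(1-C)^2+J}\,\right].
\label{exact}
\end{equation}

The differences between $\rho$ and $\bar\rho$ and between $\kappa$ and
$\bar\kappa$ are thus removed to all orders, without being measured
elsewhere. Even the simpler Eq.~(\ref{main}) is affected by them only at
second order. For a CP eigenstate with direct asymmetry $a_{CP}$, and
mixing neglected, $\rho^2=\bar\rho^{-2}=(1-a_{CP})/(1+a_{CP})$. The factor
in Eq.~(\ref{Cd}) is then
\begin{equation}
\cosh d=\frac{1+a_{CP}^2}{1-a_{CP}^2}.
\end{equation}
In the rate method of Ref.~\cite{glw}, by contrast, an uncorrected
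asymmetry shifts $\gamma$ at order $a_{CP}/r_B$, where $r_B$ is the ratio
of the two $B$ amplitudes \cite{mz,cpv}.

The offset $\frac12(\psi-\bar\psi)$ remains. It cannot be removed with
these samples, even if their rates are measured, because the three phases
enter only as $\psi+\gamma$ and $\bar\psi-\gamma$. This is the shift
symmetry found by Martone and Zupan \cite{mz}.

\section{$\gamma$ from $B_c^\pm\to D_s^{*\pm}[D\pi^0]_{D^*}$}

Let us now use only $D^*\to D\pi^0$, as in Refs.~\cite{ss,gmk}, and assume
again that CP is conserved in charm. We first see what is not sufficient.

A single CP eigenstate, which is one of the options considered in
Ref.~\cite{gmk}, gives only the two amplitudes $a+be^{\mp i\gamma}$. For
any $\gamma'$ with $\sin\gamma'\ne0$ these equal $a'+b'e^{\mp i\gamma'}$,
where
\begin{equation}
b'=b\,\frac{\sin\gamma}{\sin\gamma'},\qquad
a'=a+b\cos\gamma-b'\cos\gamma' .
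\end{equation}
This is the usual reparametrization invariance \cite{bs}. It shows that
$\gamma$ is undetermined even when the rates are known. The coefficients
are real, so taking the strong phases of $a$ and $b$ to be equal does not
help.

Two exclusive modes with unknown amplitude ratios $\zeta_1$ and $\zeta_2$
give the four points $\zeta_ne^{\mp i\gamma}$, which are distinct in
general. Their cross ratio is
\begin{equation}
-\frac{4\zeta_1\zeta_2}{(\zeta_1-\zeta_2)^2}\,\sin^2\gamma .
\end{equation}
A change of $\gamma$ can be compensated here by a change of
$\zeta_1/\zeta_2$. Quadruples with equal cross ratios are related by a
M\"obius map, which can be absorbed in $U$. So the shapes do not determine
$\gamma$. This includes the pair of conjugate modes of Ref.~\cite{ss}, for
which $\zeta_2=1/\zeta_1$, and rates or charm input are therefore essential
in that method.

Three modes are enough. Let ${\cal F}_n$, $n=1,2,3$, be exclusive or
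inclusive selections whose matrices $G$ are linearly independent. Three
exclusive modes with different $\zeta$ always qualify, since three distinct
points of the Bloch sphere are never collinear. An example is $K^-\pi^+$,
$K^+\pi^-$ and $K^+K^-$. Denote the measured matrices for $B_c^\mp$ by
$M_n^\mp=\Phi(H_n^\mp)/t_n^\mp$, and take $S=M_1^-+M_2^-+M_3^-$. The
corresponding $H_0$ is positive definite, so $\det S\ne0$ is again
equivalent to $v\ne0$, which we assume. Applying Eq.~(\ref{q}) to pairs of
these six matrices gives three $3\times3$ arrays,
\begin{equation}
q^{\sigma\tau}_{mn}=\langle Y_m^\sigma,Y_n^\tau\rangle,\qquad
Y_n^\sigma=\frac{H_n^\sigma}{t_n^\sigma\sqrt{\det H_0}},\qquad
\sigma\tau=--,\ ++,\ -+ .
\end{equation}

Let $\Lambda$ be the linear map on Hermitian matrices which multiplies
$H_{12}$ by $e^{-2i\gamma}$ and fixes the diagonal. It preserves the scalar
product, and
\[
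\det\Lambda=1,\qquad \tr\Lambda=2+2\cos2\gamma .
\]
By Eq.~(\ref{H}), $\Lambda Y_n^-=\mu_nY_n^+$ with unknown $\mu_n>0$, so
that $q^{--}_{mn}=\mu_m\mu_nq^{++}_{mn}$. The product of two positive
semidefinite matrices which are not proportional satisfies
$\langle Y,Y'\rangle>0$. The off-diagonal equations can therefore be
solved:
\begin{equation}
\mu_1^2=\frac{q^{--}_{12}\,q^{--}_{13}\,q^{++}_{23}}
{q^{++}_{12}\,q^{++}_{13}\,q^{--}_{23}}
\qquad\mbox{and cyclically.}
\end{equation}
The span of the $Y_n^-$ is three-dimensional and contains the timelike
vector $H_0$. Hence $q^{--}$ is invertible, and the span has a spacelike
normal $\nu$. In the basis $(Y_1^-,Y_2^-,Y_3^-,\nu)$ the upper $3\times3$
block of $\Lambda$ is the measurable matrix
\begin{equation}
Z=(q^{--})^{-1}\,q^{-+}\,{\rm diag}(\mu_1,\mu_2,\mu_3).
\end{equation}
The remaining diagonal element is
\[
\Lambda_{44}=\frac{\langle\nu,\Lambda\nu\rangle}{\langle\nu,\nu\rangle}
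=\frac{\langle\Lambda^{-1}\nu,\nu\rangle}{\langle\nu,\nu\rangle}
=(\Lambda^{-1})_{44}=\det Z ,
\]
where the last step is Cramer's rule with $\det\Lambda=1$. Taking the trace
of $\Lambda$, we find
\begin{equation}
4\cos^2\gamma=\tr Z+\det Z .
\label{three}
\end{equation}
Like Eq.~(\ref{main}), this contains no rate and no charm parameter, and it
is exact in $D$ mixing.

If one charm parameter is accepted as input, one inclusive mode suffices.
Suppose that its coherence factor is known, with $0<\kappa<1$, and that
$v\ne0$. Let $r$ be the ratio of the largest to the smallest eigenvalue of
$(M^-)^{-1}M^+$. By Eq.~(\ref{pencil}), $r$ is also the ratio of the two
roots of
\[
\det(H_3-\lambda H_1)
=(1-\kappa^2)(1+\lambda^2)-2\lambda(1-\kappa^2\cos2\gamma).
\]
These roots have unit product and so equal $r^{\pm1/2}$. Their sum gives
\begin{equation}
\sin^2\gamma=\frac{1-\kappa^2}{4\kappa^2}
\left(r^{1/2}+r^{-1/2}-2\right).
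\label{one}
\end{equation}

\section{Conclusion}

We have shown that the normalized angular distributions of
$B_c^\pm\to D_s^{*\pm}D^*$ determine $\gamma$ without any assumption on the
strong phases. With both $D^*$ decays, one $D$ mode of unknown properties
is sufficient, Eq.~(\ref{main}). The remaining fourfold ambiguity is the
smallest which these data allow, and for an exclusive mode none of the four
samples can be omitted. CP violating rate asymmetries in charm are removed
exactly by Eq.~(\ref{exact}), which leaves only the unavoidable phase
offset. With $D^*\to D\pi^0$ alone one can use three modes,
Eq.~(\ref{three}), or one inclusive mode of known coherence,
Eq.~(\ref{one}).

The method needs differently polarized $b\to c$ and $b\to u$ amplitudes
which satisfy Eq.~(\ref{cond}), a condition that the data can test. It also
needs a known angular acceptance and, for the $B_c$, much larger samples
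than now exist. Given such samples, it provides a value of $\gamma$ which
depends neither on charm factory measurements nor on the normalization of
any yield.

\begin{thebibliography}{99}
\bibitem{ckm} N. Cabibbo, Phys. Rev. Lett. {\bf 10}, 531 (1963);
M. Kobayashi and T. Maskawa, Prog. Theor. Phys. {\bf 49}, 652 (1973).
\bibitem{bz} J. Brod and J. Zupan, arXiv:1308.5663.
\bibitem{comb} R. Aaij {\it et al.} (LHCb Collaboration), arXiv:2611.26449.
\bibitem{glw} M. Gronau and D. London, Phys. Lett. B {\bf 253}, 483 (1991);
M. Gronau and D. Wyler, Phys. Lett. B {\bf 265}, 172 (1991).
\bibitem{ads} D. Atwood, I. Dunietz and A. Soni, Phys. Rev. Lett. {\bf 78},
3257 (1997); Phys. Rev. D {\bf 63}, 036005 (2001).
\bibitem{as} D. Atwood and A. Soni, Phys. Rev. D {\bf 68}, 033003 (2003).
\bibitem{ggsz} A. Giri, Y. Grossman, A. Soffer and J. Zupan, Phys. Rev. D
{\bf 68}, 054018 (2003); A. Poluektov {\it et al.} (Belle Collaboration),
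hep-ex/0406067.
\bibitem{bes} M. Ablikim {\it et al.} (BESIII and LHCb Collaborations),
arXiv:2604.05701 and arXiv:2604.05712.
\bibitem{gp} T. Gershon and A. Poluektov, arXiv:0910.5437;
D. Craik, T. Gershon and A. Poluektov, arXiv:1712.07853.
\bibitem{dkpi} R. Aleksan, T. C. Petersen and A. Soffer, Phys. Rev. D
{\bf 67}, 096002 (2003); T. Gershon, arXiv:0810.2706.
\bibitem{bg} A. Bondar and T. Gershon, Phys. Rev. D {\bf 70}, 091503 (2004).
\bibitem{ss} N. Sinha and R. Sinha, Phys. Rev. Lett. {\bf 80}, 3706 (1998).
\bibitem{mz} M. Martone and J. Zupan, arXiv:1212.0165.
\bibitem{cpv} W. Wang, arXiv:1211.4539; B. Bhattacharya, D. London,
M. Gronau and J. L. Rosner, arXiv:1301.5631.
\bibitem{fw} M. Masetti, Phys. Lett. B {\bf 286}, 160 (1992);
R. Fleischer and D. Wyler, Phys. Rev. D {\bf 62}, 057503 (2000).
\bibitem{gmk} A. K. Giri, R. Mohanta and M. P. Khanna, Phys. Rev. D
{\bf 65}, 034016 (2002), hep-ph/0104009.
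\bibitem{gmm} A. K. Giri, B. Mawlong and R. Mohanta, hep-ph/0611212.
\bibitem{gsz} Y. Grossman, A. Soffer and J. Zupan, Phys. Rev. D {\bf 72},
031501 (2005).
\bibitem{ddf} A. S. Dighe, I. Dunietz and R. Fleischer, hep-ph/9804253.
\bibitem{pqcd} Z. Rui, Z.-T. Zou and C.-D. L\"u, arXiv:1203.2303.
\bibitem{search} R. Aaij {\it et al.} (LHCb Collaboration),
arXiv:2109.00488.
\bibitem{bs} F. J. Botella and J. P. Silva, Phys. Rev. D {\bf 71}, 094008
(2005).
\end{thebibliography}

\begin{table}[ht]
\caption{Weight factors for the distribution (\ref{W}). Each observable is
the average of its weight factor over the acceptance corrected events of
one sample. The condition $\tr M=1$ supplies the remaining element.}
\label{tab}
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|}
\hline
Observable & Weight factor\\
\hline
$M_{00}$ & $\dfrac13+\dfrac{5}{6k_2}\,(3\cos^2\theta_2-1)$\\
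$M_{\parallel\parallel}-M_{\perp\perp}$ &
$\dfrac{25}{8k_1k_2}\sin^2\theta_1\sin^2\theta_2\cos2\phi$\\
$M_{\parallel\perp}$ &
$\dfrac{25}{16k_1k_2}\sin^2\theta_1\sin^2\theta_2\sin2\phi$\\
$M_{0\parallel}$ &
$\dfrac{25\sqrt2}{16k_1k_2}\sin2\theta_1\sin2\theta_2\cos\phi$\\
$M_{0\perp}$ &
$\dfrac{25\sqrt2}{16k_1k_2}\sin2\theta_1\sin2\theta_2\sin\phi$\\[6pt]
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
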